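\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks \numberwithin{equation}{section}

\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\diag{\mathop{\rm Diag}\nolimits}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ch}{\hat{\mathcal{C}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\es}{\widehat{\mathfrak{es}}}

\begin{document}

\title[Cyclic Monopoles and the Theta Divisor]
{Cyclic Monopoles, Real Theta Divisors and Hitchin's Vanishing Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

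\begin{abstract}
Braden showed that every $SU(2)$ monopole of charge $n$ with cyclic
symmetry $\texttt{C}_n$ comes from the affine Toda equations. We
determine which Toda spectral curves arise. When the Ercolani-Sinha
constraints hold, the number of times the flow meets the theta
divisor in one period, weighted by the multiplicity of the divisor,
is an explicit linear function of the Ercolani-Sinha vector. The
curve belongs to a monopole if and only if this function equals
$\lfloor n^2/4\rfloor$. This holds for every $n$, singular curves
included. We deduce a conjecture of Braden and Enolski, and we
identify the spectral curves of planar $n$-monopole scattering.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $SU(2)$ BPS monopole is a finite energy solution on $\R^3$ of the
Bogomolny equation $B_i=D_i\Phi$. By work of Nahm \cite{nahm} and
Hitchin \cite{hit82,hit83}, a monopole of charge $n$ is determined by
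an algebraic curve $\Ch\subset T\mathbb{P}^1$, and Nahm's equations
become a linear flow on the Jacobian of $\Ch$. The curves that occur
are singled out by two transcendental conditions. The flow must have
period $2$, which is expressed by the Ercolani-Sinha constraints
\cite{es,hmr}. It must also avoid the theta divisor at all times
$0<s<2$. The first condition is a finite set of equations on periods.
The second concerns the real zeros of a theta function on a whole
interval, and it has had to be examined case by case.

For monopoles of charge $n$ with symmetry $\texttt{C}_n$ more is
known. Hitchin, Manton and Murray \cite{hmm} found their rational
maps, and Sutcliffe \cite{sut} gave an ansatz for their Nahm data in
terms of the affine Toda equations. Braden \cite{bra} proved that the
ansatz captures all of them. He also reduced both transcendental
conditions to the hyperelliptic Toda curve
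$\CC=\Ch/\texttt{C}_n$. This leaves the converse question of which
Toda curves give monopoles, and \cite{bra} points to the lack of a
method for counting the intersections of a real line with the theta
divisor. In charge $3$, Braden and Enolski conjectured such a count
for the curves $\eta^3+\beta(\zeta^6+b\zeta^3-1)=0$
\cite[Conjecture 5.6]{be07}. They later proved the weaker statement
that only the tetrahedral curves of this family are monopoles
\cite{be09}. Braden, D'Avanzo and Enolski \cite{bde} obtained cyclic
charge $3$ curves by deforming the tetrahedral one. Braden and
Disney-Hogg found further symmetric curves of charge $3$ \cite{bdh23}
and gave the Toda reduction for dihedral symmetry in every charge
\cite{bdh24}.

Here we answer the converse question for all $n$. The Ercolani-Sinha
constraints provide a differential $d\log f_0$ on $\CC$. The non-real
points of $\CC$ lying over one meridian of $\mathbb{P}^1$ form a
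cycle $\mathfrak g$. Our main result (section 2) is the formula
$$\sum_{0\le s<2}\dim H^0(\Ch,L^s(n-2))
=\frac1{2\pi i}\oint_{\mathfrak g}d\log f_0 .$$
The term $s=0$ equals $\lfloor n^2/4\rfloor$. So Hitchin's vanishing
condition is a single linear equation on the Ercolani-Sinha integers.

To prove the formula we describe the flow by transfer matrices
(section 3), attach a winding number to each of its poles (section
4), and add these numbers by a reciprocity law on half of the curve
(section 5). Section 6 proves the Braden-Enolski conjecture and
finds the period equations of the planar family for every $n$. We
close with a discussion. The contour integrals and estimates are in
an appendix.

Related counts exist in other settings. For the non-periodic
indefinite Toda lattice with real spectrum, the number of blow-ups was
shown to be topological by Kodama and Ye \cite{ky} and by Casian and
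Kodama \cite{ck}. Kodama \cite{kod} studied the real Jacobians of the
periodic lattice. Grinevich and Novikov expressed the charge of
finite-gap sine-Gordon solutions through intersections with a
counting cycle \cite{gn03}, and related the real poles of finite-gap
KdV potentials to an indefinite metric \cite{gn09}. Our winding number
was suggested by Segal's study of real rational functions \cite{seg}.

\section{Monopoles}

Let $(\eta,\zeta)$ be the usual coordinates on $T\mathbb{P}^1$, with
real structure
$\mathfrak J(\eta,\zeta)=(-\bar\eta/\bar\zeta^2,-1/\bar\zeta)$. Let
$L^s(m)$ be the line bundle with transition function
$\zeta^m e^{-s\eta/\zeta}$. Hitchin's theorem \cite{hit83} states that
a compact curve $\Ch\in|\mathcal O(2n)|$ without multiple components
is the spectral curve of a monopole if and only if
\begin{itemize}
\item[\bf H1] $\Ch$ is invariant under $\mathfrak J$;
\item[\bf H2] $L^2$ is trivial on $\Ch$ and $L(n-1)$ is real;
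\item[\bf H3] $h(s):=\dim H^0(\Ch,L^s(n-2))$ vanishes for $0<s<2$.
\end{itemize}
Triviality of $L^2$ is equivalent to the Ercolani-Sinha constraints.
It means that there are nowhere vanishing holomorphic functions $f_0$
on $\Ch\cap\{\zeta\neq\infty\}$ and $f_1$ on $\Ch\cap\{\zeta\ne0\}$
with $f_0=e^{-2\eta/\zeta}f_1$. They are unique up to a common factor.
The bundle $L(n-1)$ is then real when the constant
$f_1\cdot\overline{f_0\circ\mathfrak J}$ has the sign $(-1)^{n-1}$.

Let $n\ge2$ and $\omega=e^{2\pi i/n}$. The group $\texttt{C}_n$ is
generated by $\phi(\eta,\zeta)=(\omega\eta,\omega\zeta)$. After a
rotation about the axis, the curve of a centred invariant monopole is
\cite{hmm,bra}
\begin{equation}\label{curve}
\Ch:\quad \zeta^nP(\eta/\zeta)+\beta\zeta^{2n}+(-1)^n\beta=0 .
\end{equation}
Here $\beta\ge0$, and $P$ is a real monic polynomial of degree $n$ with
no term of degree $n-1$. The case $\beta=0$ gives the known axially
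symmetric monopole, so we assume $\beta>0$. Put
$$x=\eta/\zeta,\qquad \nu=-\beta\zeta^n,\qquad \delta=(-1)^n\beta^2 .$$
Then $\Ch$ is an unbranched $n$-fold cover of the Toda curve
\begin{equation}\label{toda}
\CC:\quad \nu+\delta/\nu=P(x).
\end{equation}
The curve $\CC$ is reduced and irreducible, of arithmetic genus $n-1$.
It has two smooth points at infinity: $\infty_+$, where
$\zeta=\infty$ and $\nu\sim x^n$, and $\infty_-$, where $\zeta=0$.

Suppose $L^2$ is trivial. By uniqueness $\phi^*f_0=\omega^lf_0$ for some
$0\le l<n$, which we call the \emph{type} of the curve. The
differential $\varpi=d\log f_0$ therefore descends to $\CC$. Its only
pole is at $\infty_+$, where $\varpi+2\,dx$ is holomorphic.

Now define
$$\Gamma=\{(x,\nu)\in\CC:\ \nu<0,\ \Im x>0\},$$
oriented by increasing $|\nu|$. Let $\Gamma_R$ be the part with
$|x|\le R$, for $R$ large. This is a finite union of arcs, and its
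boundary consists of real points and points with $|x|=R$. Let
$\overline{\Gamma}_R$ be its image under
$(x,\nu)\mapsto(\bar x,\bar\nu)$. Closing up
$\Gamma_R-\overline{\Gamma}_R$ in punctured discs about $\infty_\pm$
gives a cycle $\mathfrak g$. We set
\begin{equation}\label{defN}
N=\frac1{2\pi i}\oint_{\mathfrak g}\varpi
=\frac1\pi\lim_{R\to\infty}\Big(\Im\int_{\Gamma_R}\varpi+2\sum_a\Im x_a\Big),
\end{equation}
where the $x_a$ are the ends of $\Gamma_R$ near $\infty_+$. On a smooth
curve $\Ch$ the periods of $\varpi/2\pi i$ are, up to a conventional
sign, the intersection numbers with the Ercolani-Sinha cycle $\es$
\cite{hmr}. If $\mathfrak{es}$ is the push-forward of $\es$ to $\CC$,
then
\begin{equation}\label{inter}
N=\pm\tfrac1n\,\mathfrak{es}\cap\mathfrak g .
\end{equation}

\begin{theorem}\label{main}
Let $\Ch$ be a curve \eqref{curve} with $\beta>0$, possibly singular or
reducible, on which $L^2$ is trivial. Then
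$$\sum_{0\le s<2}\dim H^0(\Ch,L^s(n-2))=N .$$
In particular $N\ge\lfloor n^2/4\rfloor$. The curve is the spectral
curve of a monopole if and only if $N=\lfloor n^2/4\rfloor$.
\end{theorem}

The proof occupies sections 3 to 5. We first note a consequence.

\begin{corollary}\label{unique}
For each $\beta>0$ and $0\le l<n$ there is exactly one $P$ for which
$L^2$ is trivial, the type is $l$, and $N=\lfloor n^2/4\rfloor$.
\end{corollary}

\begin{proof}
Framed monopoles correspond bijectively to based rational maps of
degree $n$ \cite{don}. The denominator of the map is the equation of
$\Ch$ at $\zeta=0$, and the numerator is the suitably normalized
restriction of $f_0$ to that fibre \cite{hur}. The correspondence
respects rotations about the axis. Changes of framing multiply the map
by phases, and translations along the axis multiply it by arbitrary
positive numbers. A monopole curve of type $l$ has the map
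$c\,\eta^l/(\eta^n+(-1)^n\beta)$. Conversely each such map gives a
$\texttt{C}_n$-invariant monopole \cite{hmm}, and centring fixes $|c|$.
Now apply Theorem \ref{main}.
\end{proof}

\noindent{\bf An example with $n=2$.} Take $P=x^2-2\beta$. Then $\Ch$ is
the union of the spheres $\eta=\pm i\sqrt\beta(\zeta^2-1)$, which meet at
$\zeta=\pm1$. On them $f_0=c_\pm e^{\mp2i\sqrt\beta\,\zeta}$, so $L^2$ is
trivial when $\sqrt\beta=m\pi/4$ with $m$ a positive integer. The chain
$\Gamma$ follows one sphere for $0<\zeta<1$ and the other for $\zeta>1$.
Each part contributes $m/2$ to \eqref{defN}. Thus $N=m$, which is
indeed the number of $s\in[0,2)$ with $L^s$ trivial. The case $m=1$
shows that singular curves do occur among cyclic monopoles.

\section{The Toda Flow}

We begin with the Baker-Akhiezer functions of $\CC$. This material is
familiar for smooth curves (see \cite{avm} for the poles of the flow),
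and we derive it in a form valid for all curves \eqref{toda}. We do not
yet assume that $L^2$ is trivial.

A holomorphic function on the affine part of $\CC$ has the form
$\psi=X(x)+\nu Y(x)$ with $X,Y$ entire. A star denotes the involution
$\nu\mapsto\nu^*=\delta/\nu$. For $s\in\R$ let $H_s(d_+,d_-)$ be the
space of those $\psi$ with
$$e^{sx}\psi=O(x^{d_+})\ \text{ at }\infty_+,\qquad
\psi=O(x^{d_-})\ \text{ at }\infty_- .$$
These are the sections of a line bundle of degree $d_++d_-$, whose
Euler characteristic is $d_++d_-+2-n$. Put $H^j_s=H_s(j-1,n-1-j)$, so
that $\nu H_s^j=H_s^{j+n}$. The sections of $L^s(n-2)$ on which $\phi$
acts by $\omega^{n-1-j}$ are the functions $\zeta^{n-1-j}\psi$ with
$\psi\in H^j_s$. Hence
$$h(s)=\sum_{j\bmod n}\dim H^j_s .$$

Call $j$ \emph{regular} at $s$ if $H^j_s=0$. By Riemann-Roch there are
then unique functions
\begin{align*}
\psi_j^+&\in H_s(j,n-1-j),& e^{sx}\psi^+_j&\sim x^j\ \text{ at }\infty_+,\\
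\psi_j^-&\in H_s(j-1,n-j),& \psi^-_j&\sim x^{n-j}\ \text{ at }\infty_- .
\end{align*}
They are real. The set of $s$ at which $j$ is regular is open, and
$\psi_j^\pm$ are analytic in $s$ on it because the first cohomology
vanishes.

For $\psi\in H_s(d_+,d_-)$ and $\tilde\psi\in H_s(\tilde d_+,\tilde d_-)$ the
Wronskian
$$[\psi,\tilde\psi]=e^{sx}\,\frac{\psi\tilde\psi^*-\psi^*\tilde\psi}{\nu-\nu^*}
=e^{sx}(Y\tilde X-X\tilde Y)$$
is a polynomial of degree at most $\max(d_++\tilde d_-,d_-+\tilde d_+)-n$.
It vanishes exactly when $\psi$ and $\tilde\psi$ are dependent over
$\mathbb C(x)$. For regular $j$ we find $[\psi_j^+,\psi_j^-]=1$. By
Cramer's rule $\Psi_j=(\psi_j^+,\psi_j^-)^t$ is then a basis of the
$\mathbb C[x]$-module $\bigcup H_s(d_+,d_-)$.

\begin{lemma}\label{blocks}
Regular indices exist for every $s$. Let $j<j'$ be consecutive regular
indices; we call them a block of length $m=j'-j$. Then $\psi^-_{j'}$ is
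a constant multiple of $\psi_j^+$, and
$$\dim H^i_s=\min(i-j,j'-i)\qquad(j\le i\le j').$$
Hence $h(s)$ is the sum of $\lfloor m^2/4\rfloor$ over the blocks modulo
$n$. In particular $h(0)=\lfloor n^2/4\rfloor$.
\end{lemma}

\begin{proof}
The degree bound gives $[H_s^i,H_s^i]=[H_s^i,H_s^{i+1}]=0$. If no index
were regular, a nonzero $\psi\in H_s^0$ would be dependent over
$\mathbb C(x)$ on $\nu\psi\in H_s^n$, which is absurd.

If $m=1$, then $\psi_j^+$ and $\psi_{j'}^-$ span the same space. If
$m\ge2$, then $\psi_j^+$ spans $H_s^{j+1}$ and $\psi^-_{j'}$ spans
$H_s^{j'-1}$. All the spaces $H_s^i$ with $j<i<j'$ lie in one
$\mathbb C(x)$-line. Since $\psi_j^+$ belongs to a basis, their elements
are polynomial multiples of $\psi_j^+$. The same holds for
$\psi_{j'}^-$, so these two functions differ by a constant factor.
Thus $\psi_j^+$ has exact orders $(j,n-j')$, and the dimensions follow.
Finally $1\in H_0^i$ for $0<i<n$, so at $s=0$ the regular indices are
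the multiples of $n$.
\end{proof}

Let $\TT_m$ be the set of matrices
$$T=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in SL_2(\R[x]),\qquad
A\text{ monic of degree }m,\quad \deg B,\deg C<m .$$
The first row identifies $\TT_m$ with the space of real rational
functions $w=B/A$ of degree $m$ that vanish at infinity. We have
$\TT_{m'}\TT_m\subset\TT_{m+m'}$, and $\TT_1$ consists of the matrices
$$E(b,c)=\begin{pmatrix}x-b&c\\-1/c&0\end{pmatrix}.$$
Let $\TT^\circ_m$ be the set of products
$E(b_{m-1},c_{m-1})\cdots E(b_0,c_0)$. These are the $T$ for which
Euclid's algorithm on $(A,B)$ has only linear quotients. Write
$w=\sum_{k\ge1}w_kx^{-k}$, $\tau_0=1$ and
$\tau_p=\det(w_{i+k-1})_{i,k=1}^p$. By the classical theory of continued
fractions, $\TT_m^\circ$ is the open set where
$\tau_1,\dots,\tau_m\ne0$. The $(b_i,c_i)$ are coordinates on it, and
\begin{equation}\label{hankel}
c_p/c_{p-1}=\tau_{p+1}\tau_{p-1}/\tau_p^2\qquad(0<p<m).
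\end{equation}

For any regular $j<j'$, the degree bound for Wronskians gives
$\Psi_{j'}=T_{j'j}\Psi_j$ with $T_{j'j}\in\TT_{j'-j}$. For a block, $D=0$
and $B$ is constant. So the factorization of $T_{j'j}$ into blocks is
Euclid's algorithm. Consequently $T_{j'j}\in\TT^\circ_{j'-j}$ exactly
when all indices between $j$ and $j'$ are regular. We abbreviate
$T_j=T_{j+n,j}$. As $\nu\psi_j^+=\psi^+_{j+n}$ and
$\nu\psi_j^-=\delta\psi_{j+n}^-$,
\begin{equation}\label{mono}
\nu\Psi_j=M_j\Psi_j,\qquad M_j=\diag(1,\delta)\,T_j,\qquad P=\Tr M_j .
\end{equation}

Comparing orders at $\infty_\pm$ shows that, with a dot for $d/ds$,
\begin{equation}\label{flow}
\dot\Psi_j=\begin{pmatrix}-x&q_j\\ r_j&0\end{pmatrix}\Psi_j,
\end{equation}
where $q_j(s)$ and $r_j(s)$ are real and independent of $x$. The
entries of $T_{j'j}$ therefore satisfy $\dot A=q_{j'}C-r_jB$ and
$\dot B=-xB+q_{j'}D-q_jA$. Hence
\begin{equation}\label{riccati}
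\dot w=-xw-q_j+r_jw^2+q_{j'}/A^2 .
\end{equation}

When $h(s)=0$ we write $T_{j+1,j}=E(b_j,c_j)$. Then
\begin{equation}\label{cj}
\psi_j^+=-c_j\psi_{j+1}^-,\qquad q_j=-c_j,\qquad
b_{j+n}=b_j,\qquad c_{j+n}=\delta c_j .
\end{equation}
With $a_j=-c_j/c_{j-1}$ we obtain the affine Toda equations
$\dot b_j=a_{j+1}-a_j$ and $\dot a_j=a_j(b_{j-1}-b_j)$. Sutcliffe's ansatz
is the case in which all $a_j>0$. We call $s$ a \emph{pole} if
$h(s)\ne0$.

\section{The Index of a Pole}

From now on $\equiv$ means congruence modulo $\frac\pi4\Z$. For coprime
nonzero real polynomials $F$ and $G$ define
\begin{align*}
\rho(F,G)&=\sum_{F(\lambda)=0,\ \Im\lambda>0}\arg G(\lambda)\ \in\R/\pi\Z,\\
\chi(F,G)&=\frac12\sum_{F(\lambda)=0}\ \sum_{G(\lambda')=0}
\arctan\frac{\Re(\lambda-\lambda')}{|\Im\lambda|+|\Im\lambda'|}\ \in\R .
\end{align*}
Roots are counted with multiplicity, and $\arctan(\pm\infty)=\pm\pi/2$.
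The function $\rho$ is continuous while $\deg F$ is fixed, because a
root reaching the real axis contributes $0$ modulo $\pi$. The function
$\chi$ is continuous while both degrees are fixed. They are related by
\begin{equation}\label{polyrec}
\chi(F,G)\equiv\rho(G,F)-\rho(F,G).
\end{equation}
It suffices to check this for irreducible $F$ and $G$, with roots
$\lambda$ and $\lambda'$ in the closed upper half-plane. Let $\vartheta$ be
the corresponding arctangent. If both are quadratic, the right side is
$\arg(\lambda'-\bar\lambda)-\arg(\lambda-\bar\lambda')\equiv2\vartheta$. If
just one is quadratic, both sides are $\equiv\vartheta$. If both are
linear, both sides are $\equiv0$.

For $T\in\TT_m$ put $\rho(T)=\rho(A,B)$. Suppose $T=T'E(b,c)$, where
$T'\in\TT_{m-1}$ has first row $(A',B')$. Then $B=cA'$ and
$A=(x-b)A'-B'/c$, so \eqref{polyrec} gives
\begin{equation}\label{euclid}
\rho(T)\equiv\rho(T')-\chi(A,A').
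\end{equation}
Define a continuous real function $\Xi$ on $\TT_m^\circ$ by $\Xi=0$ for
$m=1$ and
\begin{equation}\label{Xi}
\Xi(T)=\Xi(T')-\chi(A,A').
\end{equation}
Then $\Xi\equiv\rho$. Changing the signs of all the $b_i$ negates the
roots of all the polynomials involved, so $\Xi$ is odd in $b=(b_i)$.

Let $\gamma:[t_0,t_1]\to\TT_m$ be a path with ends in $\TT_m^\circ$. Let
$\int_\gamma d\rho$ be the change along $\gamma$ of a continuous lift of
$\rho$. We define the \emph{index} of $\gamma$ by
$$I(\gamma)=\frac1\pi\Big(\Xi(\gamma(t_1))-\Xi(\gamma(t_0))-\int_\gamma d\rho\Big)
\in\tfrac14\Z .$$
It is locally constant on the space of such paths. It is additive
under concatenation, and it vanishes for paths in $\TT_m^\circ$.

\begin{lemma}\label{product}
For the pointwise matrix product of two such paths,
$I(\gamma'\gamma)=I(\gamma')+I(\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{euclid} and \eqref{Xi}, $I(\gamma E)=I(\gamma)$ for constant
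$E\in\TT_1$. Transposition preserves $\TT_m$ and $\TT_m^\circ$. We have
$\rho(T^t)=-\rho(T)$, since $BC=-1$ at the roots of $A$. Thus
$\Xi(T^t)+\Xi(T)$ is continuous, takes values in $\frac\pi4\Z$, and is odd
in $b$. It therefore vanishes, and $I(\gamma^t)=-I(\gamma)$. It follows
that $I(E\gamma)=I(\gamma)$ as well. Finally, $\gamma'\gamma$ is homotopic
with fixed ends to $\gamma'(\cdot)\gamma(t_0)$ followed by
$\gamma'(t_1)\gamma(\cdot)$.
\end{proof}

\begin{lemma}\label{local}
Let $j<j'$ be a block of length $m$ at $s_0$. For small $|s-s_0|\neq0$ the
matrix $T_{j'j}(s)$ lies in $\TT_m^\circ$, and $c_j,\dots,c_{j'-1}$
alternate in sign. On a short interval centred at $s_0$ the path
$T_{j'j}(s)$ has index $\lfloor m^2/4\rfloor$.
\end{lemma}

\begin{proof}
At $s_0$ the entry $B$ is a constant $c\ne0$. So there $w_k=0$ for $k<m$
and $w_m=c$. For $k<m$, equation \eqref{riccati} gives
$$\dot w_k=-w_{k+1}+r_j\sum_{i=1}^{k-1}w_iw_{k-i}.$$
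Put $t=s-s_0$. Induction on $p$ shows that $w_k=O(t^{\min(p,m-k)})$ for
all $k\le m$. The quadratic terms are then of higher order, and
$w_k=c(-t)^{m-k}/(m-k)!+O(t^{m-k+1})$. So the coefficient of $x^i$ in $B$
is $c(-t)^i/i!+O(t^{i+1})$.

For $0\le\sigma\le1$ we define a model path $\gamma_\sigma(t)$ in $\TT_m$,
with $|t|\le\pi/2$. Take
$$A=\prod_{k=1}^m\big(x-i\sigma(2k-m-1)\big),$$
and let $B$ be the remainder of $ce^{-tx}$ modulo $A$. By the previous
paragraph, the rescaled paths
$$t\mapsto\big(\epsilon^mA(s_0+\epsilon t,x/\epsilon),\ B(s_0+\epsilon t,x/\epsilon)\big)$$
built from $T_{j'j}$ converge uniformly to $\gamma_0$ as
$\epsilon\downarrow0$. The rescaling preserves $\TT_m^\circ$, $\rho$, $\Xi$
and the signs of the $\tau_p$. It is therefore enough to examine the
ends and the index of $\gamma_0$.

On $\gamma_\sigma$ we have $w_k=(-\partial_t)^{k-1}w_1$. The function $w_1$
is a divided difference of $ce^{-tx}$, namely
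$$w_1=\frac{c\,(-S)^{m-1}}{(m-1)!},\qquad S=\frac{\sin\sigma t}{\sigma}
\quad(S=t\text{ if }\sigma=0).$$
Jacobi's identity reads
$\tau_{p+1}\tau_{p-1}=\tau_p^2\,\partial_t^2\log\tau_p$, and
$\partial_t^2\log S=-S^{-2}$. By induction, $\tau_p$ is a nonzero multiple
of $S^{p(m-p)}$ for $p\le m$, and the ratio \eqref{hankel} is
$-p(m-p)/S^2$. So the ends of every $\gamma_\sigma$ lie in $\TT_m^\circ$ and
have alternating $c_p$. In particular $I(\gamma_0)=I(\gamma_1)$.

On $\gamma_1$ we have
$$\rho=-t\sum_{2k>m+1}(2k-m-1)=-t\lfloor m^2/4\rfloor .$$
The two ends of $\gamma_1$ have the same $A$, and the same $B$ up to
sign, so they have the same $\Xi$. Hence
$I(\gamma_1)=\lfloor m^2/4\rfloor$.
\end{proof}

Lemmas \ref{blocks}, \ref{product} and \ref{local} together give the
following.

\begin{proposition}\label{pole}
The poles are isolated. If $j$ is regular at $s_0$, then the path
$T_j(s)$ has index $h(s_0)$ on a short interval centred at $s_0$.
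\end{proposition}

\section{Counting the Poles}

In general no single $j$ stays regular for a whole period. To add the
indices we need a real lift of $\rho(T_j)$ that can be compared for
different $j$. We obtain it as an integral along the real axis.

Let $\BB=\{x\in\R:P(x)^2<4\delta\}$, which is empty for odd $n$. Off $\BB$
both values of $\nu$ are real. On $\BB$ we take $\nu=\beta e^{ik(x)}$ with
$0<k<\pi$. For even $n$ the function $k$ extends continuously to $\R$.
The extension is locally constant off $\overline\BB$ and vanishes for
large $|x|$. In particular
\begin{equation}\label{dk}
\int_\BB dk=0 .
\end{equation}

Let $g\neq0$ be a real meromorphic function on the normalized affine
curve, with no zero or pole over $\BB$. Suppose that $e^{sx}g$ is
meromorphic at $\infty_+$ and that $g$ is meromorphic at $\infty_-$. Let
$\alpha_g$ be a continuous real function on $\BB$, equal to $\arg g$
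modulo $\pi/2$. Define
\begin{equation}\label{bracket}
\langle g\rangle=\lim_{R\to\infty}\Big(2nsR+\int_{[-R,R]\setminus\BB}
\log\Big|\frac g{g^*}\Big|\,d\log|\nu|\Big)-2\int_\BB\alpha_g\,dk .
\end{equation}
The first integrand is the same on both sheets. For large $|x|$ it is
$-ns\,dx$ plus odd terms plus integrable terms, so the limit exists.
By \eqref{dk}, adding a constant to $\alpha_g$ does not change
$\langle g\rangle$.

Suppose that $g=X+\nu Y$, where $X$ and $Y$ have no common real zero.
This holds for $g=\psi_j^\pm$, because $[\psi_j^+,\psi_j^-]=1$. For such
$g$ we always choose $\alpha_g$ as follows. Take a continuous argument of
$X(x)+zY(x)$ for $(x,z)\in\R\times\HH$, where $\HH$ is the upper
half-plane, and set $z=\beta e^{ik(x)}$. For regular $j$, with $(A,B)$ the
first row of $T_j$, put
$$W_j(s)=\frac1{2\pi}\langle\psi_j^+\rangle+\chi(A,B).$$

When $L^2$ is trivial, $\mu=\zeta^{-l}f_0$ is a nowhere vanishing
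function on the affine part of $\CC$. We normalize it so that
\begin{equation}\label{mu}
e^{2x}\mu\sim x^{-l}\ \text{ at }\infty_+,\qquad
\mu\sim\kappa x^l\ \text{ at }\infty_- ,
\end{equation}
the second relation defining $\kappa$. Then $\mu$ and $\kappa$ are real,
and $\mu\mu^*=\kappa e^{-2x}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{analysis}\hfill
\begin{enumerate}
\item[(i)] $\frac1{2\pi}\langle g\rangle\equiv\sum\ord_{\mathsf p}(g)\arg\nu(\mathsf p)$,
summed over the points $\mathsf p$ of the normalized affine curve with
$\Im x>0$.
\item[(ii)] $W_j$ is continuous on the set of $s$ at which $j$ is regular.
\item[(iii)] If $L^2$ is trivial, then $\langle\mu\rangle=2\pi^2N$.
\end{enumerate}
\end{lemma}

The functions $\psi_j^+$ and $\psi_j^-$ have no common zero. By
\eqref{mono}, at a zero of $\psi_j^+$ we have $B=0$ and
$\nu=\delta D=\delta/A$. Also
\begin{equation}\label{norm}
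B=[\psi_j^+,\nu\psi_j^+]=-e^{sx}\psi_j^+(\psi_j^+)^* ,
\end{equation}
so the total order of $\psi_j^+$ over any $x$ is the order of $B$. Part
(i) now gives $\frac1{2\pi}\langle\psi_j^+\rangle\equiv-\rho(B,A)$. With
\eqref{polyrec} this becomes
\begin{equation}\label{lift}
W_j\equiv-\rho(T_j).
\end{equation}

\begin{lemma}\label{indep}
If $h(s)=0$, then $Z(s):=W_j(s)+\Xi(T_j(s))$ does not depend on $j$.
\end{lemma}

\begin{proof}
Let $A,B,C,D$ be the entries of $T_j$, and let $(A',B')$ be the first
row of $T_{j-1}$. Put
$$u=\frac{\psi_j^+}{\psi_j^-}=\frac B{\nu-A}=\frac{\nu-\delta D}{\delta C}.$$
On $\BB$ this is finite and not real, and we take
$\alpha_u=-\arctan(\Re u/\Im u)$. The vectors $(X,Y)$ of $\psi_j^+$ and
$\psi_j^-$ are independent at every $x$. So the difference of their
arguments on the connected set $\R\times\HH$ never lies in $\pi\Z$. Hence
$\alpha_{\psi_j^+}-\alpha_{\psi_j^-}-\alpha_u$ is the same constant on all
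components of $\BB$. Since $\psi_j^-$ is a constant multiple of
$\psi_{j-1}^+$, the values of $Z$ for $j$ and $j-1$ differ by
$$G=\frac1{2\pi}\langle u\rangle+\chi(A,B)+\Xi(T_j)-\chi(A',B')-\Xi(T_{j-1}).$$

Keep the $c_i$ fixed and let the periodic sequence $b\in\R^n$ be
arbitrary. Define $T_j$ and $T_{j-1}$ as products of the $E(b_i,c_i)$, the
curve by $P=\Tr M_j$, and $u$ as $B/(\nu-A)$. Then $G$ is a function of
$b$, and it is continuous by the estimates in the Appendix. We show
that $G\equiv0$ and that $G$ is odd. Together these force $G=0$.

We have $uu^*=-B/(\delta C)$. Over a root of $BC$ the values of $\nu$ are
$A$ and $\delta D=\delta/A$. If they differ, $u$ has order $\ord B$ where
$\nu=\delta/A$ and order $-\ord C$ where $\nu=A$. If they agree, the total
order of $u$ is $\ord B-\ord C$. In either case Lemma
\ref{analysis}(i) gives
$$\tfrac1{2\pi}\langle u\rangle\equiv-\rho(B,A)-\rho(C,A).$$
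Next, $M_{j-1}=E^{-1}M_jE$ with $E=E(b_{j-1},c_{j-1})$. This shows that $B'$
is a constant multiple of $C$, and that $A'=\delta/A$ at the roots of $C$.
By \eqref{polyrec},
$$\chi(A,B)+\Xi(T_j)\equiv\rho(B,A),\qquad
\chi(A',B')+\Xi(T_{j-1})\equiv\rho(B',A')=-\rho(C,A).$$
Thus $G\equiv0$.

Replacing $(x,b)$ by $(-x,-b)$ conjugates each $E$ by $\diag(1,-1)$ and
changes its sign. So it replaces $(\nu,u)$ by $((-1)^n\nu,-u)$. The
integrands in $\langle u\rangle$ are preserved and the orientation of $\R$
is reversed. Hence $\langle u\rangle$ is odd in $b$, as are the terms
$\chi$ and $\Xi$.
\end{proof}

Consider an interval on which one index $j$ is regular and whose ends
are not poles. By \eqref{lift} and Lemma \ref{analysis}(ii), the change
of $Z$ across it is $\pi$ times the index of the path $T_j$. This index
is $0$ if the interval contains no pole. It is $h(s_0)$ for a short
interval centred at a pole $s_0$, by Proposition \ref{pole}. Subdividing
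a general interval, we obtain a count valid on every curve
\eqref{curve}.

\begin{proposition}\label{count}
If $s_1<s_2$ are not poles, then
$$\sum_{s_1<s<s_2}h(s)=\frac1\pi\big(Z(s_2)-Z(s_1)\big).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{mu} we have $\mu H^j_s=H^{j-l}_{s+2}$. So $h$ has period $2$, and
\begin{equation}\label{period}
\psi^+_{j-l}(s+2)=\mu\,\psi_j^+(s),\qquad
\kappa\,\psi^-_{j-l}(s+2)=\mu\,\psi_j^-(s).
\end{equation}
Thus $T_{j-l}(s+2)$ and $T_j(s)$ have the same $A$ and proportional $B$.
When $h(s)=0$ they have the same $\chi(A,B)$ and the same $\Xi$, and
$$2\pi\big(Z(s+2)-Z(s)\big)=\langle\mu\psi_j^+\rangle-\langle\psi_j^+\rangle .$$

We claim that the right side is $\langle\mu\rangle$. Only the choice of
arguments needs checking, so assume $\BB\ne\emptyset$. Then $\kappa>0$.
Multiplication by $\mu$ acts on the vectors $v=(X,Y)$ by a real matrix
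$F(x)$ with determinant $\mu\mu^*>0$. Write $v(z)=X+zY$. Because the
determinant is positive, $(F(x)v)(z)/v(z)$ has a continuous argument
for $(x,v,z)\in\R\times(\R^2\setminus0)\times\HH$. For $x\in\BB$ and
$z=\beta e^{ik(x)}$ the quotient equals $\mu$, so there the argument does
not depend on $v$. Comparing $v=(1,0)$ with the vector of $\psi_j^+$ shows
that $\alpha_{\mu\psi_j^+}-\alpha_{\psi_j^+}-\alpha_\mu$ is a single constant
on $\BB$. This proves the claim.

Proposition \ref{count} and Lemma \ref{analysis}(iii) now give
$\sum_{0\le s<2}h(s)=N$. Since $h(0)=\lfloor n^2/4\rfloor$, condition
{\bf H3} is equivalent to $N=\lfloor n^2/4\rfloor$.

The curve $\Ch$ is reduced and satisfies {\bf H1}. It remains to show
that {\bf H3} forces $L(n-1)$ to be real. By Lemma \ref{local} at $s_0=0$
and \eqref{cj}, the whole sequence $c_j$ alternates in sign for small
$s>0$. By {\bf H3} it still does at $s=1$. At $s=1$ the map
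$\psi\mapsto e^x\mu\psi^*$ sends $\psi_j^+$ to $\kappa\psi^-_{n-l-j}$ and
$\psi_j^-$ to $\psi^+_{n-l-j}$. Applying it to $\psi_j^+=-c_j\psi^-_{j+1}$
gives $\kappa=c_jc_{n-l-1-j}$, which has the sign $(-1)^{n-l-1}$. Therefore
$$f_1\cdot\overline{f_0\circ\mathfrak J}=(-1)^le^{2x}\mu\mu^*=(-1)^l\kappa$$
has the sign $(-1)^{n-1}$, as required.
\end{proof}

\section{Two Families}

We first consider the smooth charge $3$ curves
\begin{equation}\label{trig}
\eta^3+\beta(\zeta^6+b\zeta^3-1)=0,\qquad b\in\R,\quad\beta\in\R\setminus0 .
\end{equation}
We use the following results of Braden and Enolski \cite{be07},
\cite[\S2.2]{be09}. Each coprime pair $(m_1,n_1)$ with
$(m_1+n_1)(m_1-2n_1)<0$ determines a curve \eqref{trig} on which $L^2$ is
trivial, with $\beta$ of sign opposite to $m_1+n_1$. There is a homology
basis of the rescaled curve $w^3=\zeta^6+b\zeta^3-1$, varying continuously
with $b$, in which
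\begin{equation}\label{bees}
\es=(n_1,\ m_1-n_1,\ -m_1,\ 2n_1-m_1;\ -m_1,\ n_1,\ m_1-n_1,\ 3n_1).
\end{equation}
The pairs $\pm(0,1)$ and $\pm(1,1)$ give the tetrahedral monopole. The
next statement is their conjecture.

\begin{theorem}
For the curve labelled by $(m_1,n_1)$, the bundle $L^s(1)$ lies on the
theta divisor for exactly $2(|n_1|-1)$ values of $s\in(0,2)$.
\end{theorem}

\begin{proof}
Negating the pair changes the sign of $\eta$ and replaces $s$ by $2-s$.
So we may assume $\beta>0$, and the pair then lies in an open convex
cone. As $P=x^3+\beta b$, the chain $\Gamma$ lies over the rays
$\arg x=\pi/3$ and $\arg x=2\pi/3$. It varies continuously with $b$. By
\eqref{inter} and \eqref{bees}, $N$ is the absolute value of a fixed
rational linear form in $(m_1,n_1)$. Since $N\ge2$ always, the form has
constant sign on the cone. We have $N=2$ at $(0,-1)$ and $(-1,-1)$, so
$N=2|n_1|$. Hence $\sum_{0<s<2}h(s)=2|n_1|-2$.

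By Lemma \ref{blocks}, $h(s)\le1$ unless there is a block of length $3$.
In that case $\psi_j^+$ is a nonzero section of a bundle of degree zero
on $\CC$, and $\zeta^{-j}\psi_j^+$ trivializes $L^s$. Then $\frac s2\es$ is
integral. This is impossible for $0<s<2$, because \eqref{bees} is
primitive.
\end{proof}

Our second family consists of the monopoles of type $l=0$. These
describe $n$ monopoles scattering in a plane at the vertices of a
regular polygon \cite{hmm}. Put $\Delta(\xi)=i^{-n}P(i\xi)$. Call the
curve \emph{planar} if $\Delta$ is real and $\Delta^2-4\beta^2$ has $2n$
simple real roots. The set $|\Delta|\le2\beta$ then consists of $n$
intervals $I_1<\dots<I_n$, separated by gaps $G_1,\dots,G_{n-1}$. Let $Q$
be the monic polynomial of degree $n$ with
$$\int_{I_k}\frac{Q\,d\xi}{\sqrt{4\beta^2-\Delta^2}}=0\qquad(1\le k\le n).$$
These conditions force a zero in each $I_k$, so the linear system for
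$Q$ has a unique solution. Define
$$m_j=\frac1\pi\int_{G_j}\frac{|Q|\,d\xi}{\sqrt{\Delta^2-4\beta^2}}>0 .$$

\begin{theorem}\label{planar}
On a planar curve, $L^2$ is trivial if and only if all the $m_j$ are
integers. In that case $l=0$ and
$$N=\sum_{j=1}^{n-1}\min(j,n-j)\,m_j .$$
The spectral curves of the monopoles of type $0$ are exactly the planar
curves with $m_1=\dots=m_{n-1}=1$. They are smooth, and there is exactly
one for each $\beta>0$.
\end{theorem}

\begin{proof}
Put $x=i\xi$ and slit the $x$-plane along the segments $iI_k$, over which
$|\nu|=\beta$. On the slit plane there is a single-valued function
$p=x+O(1/x)$ with $dp=Q\,dx/\sqrt{\Delta^2-4\beta^2}$. It satisfies
$p(\bar x)=\overline{p(x)}$. On the $k$-th slit $\Im p$ is a constant
$t_k$, and
$$t_{k+1}-t_k=\pi m_k,\qquad t_{n+1-k}=-t_k .$$
Consider the differential equal to $-dx-dp$ on the sheet $|\nu|>\beta$ and
to $-dx+dp$ on the other sheet. It has the pole required of $\varpi$.
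Its periods are $0$ around the slits and $\pm2\pi im_j$ around the gaps.
A differential with given poles and imaginary periods is unique, so it
equals $\varpi$ whenever $L^2$ is trivial. The cycles around the gaps
lift to closed cycles on $\Ch$. Hence $L^2$ is trivial exactly when all
$m_j\in\Z$, and then $f_0$ is single-valued on $\CC$, so $l=0$.

The chain $\Gamma$ changes sheet once at each slit in the upper
half-plane, and $\Im(x\pm p)$ vanishes at its real ends. So \eqref{defN}
gives
$$N=\frac2\pi\sum_{2k>n+1}t_k=\sum_j\min(j,n-j)\,m_j .$$
This equals $\lfloor n^2/4\rfloor$ exactly when every $m_j=1$.

It remains to prove that a monopole curve of type $0$ is planar. The
map $(\eta,\zeta)\mapsto(\eta,-\zeta)$ replaces $P(x)$ by $(-1)^nP(-x)$ and
$L^s$ by $L^{-s}$. So it gives another monopole curve of type $0$. By
Corollary \ref{unique}, $P(-x)=(-1)^nP(x)$, and thus $\Delta$ is real.

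The index $0$ is regular for all real $s$, by {\bf H3} and because $l=0$.
The map $\psi\mapsto e^{-sx}\psi(-x,\beta^2/\nu)$ sends $\psi_0^-$ to
$(-1)^n\psi_n^+$ and $\psi_0^+$ to $\psi_n^-$. Applied to \eqref{flow} it
gives $(-1)^nr_0=q_n=\delta q_0$, that is $r_0=\beta^2q_0$. Hence
$\Psi=e^{sx/2}(\beta\psi_0^+,\psi_0^-)^t$ solves
$$\dot\Psi=\begin{pmatrix}-i\xi/2&\beta q_0\\ \beta q_0&i\xi/2\end{pmatrix}\Psi .$$
This is the eigenvalue equation of a self-adjoint Dirac operator with
smooth potential. By \eqref{period}, $q_0(s+2)=\kappa q_0(s)$ and
$r_0(s+2)=r_0(s)/\kappa$. So $\kappa^2=1$ and the potential has period $4$.

The monodromy $F$ over this period is multiplication by
$e^{2x}\mu^2=X+\nu Y$. Therefore
$$(\Tr F)^2-4=Y^2(P^2-4\delta).$$
For a periodic self-adjoint Dirac operator the zeros of $(\Tr F)^2-4$
occur at real $\xi$. They are at most double, and they are double only
where $F=\pm1$ \cite[Chapter 1]{bes}. Multiplication by $\nu$ is never a
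scalar matrix, so $F=\pm1$ forces $Y=0$. A multiple root of $P^2-4\delta$
would thus give a zero of order at least $4$. So the roots of
$\Delta^2-4\beta^2$ are real and simple.
\end{proof}

\section{Discussion}

With Theorem \ref{main}, the reduction of \cite{bra} becomes a
characterization. A Toda curve belongs to a cyclic monopole exactly
when it satisfies the Ercolani-Sinha constraints with the least
possible value of $N$. No theta function has to be examined.

We can also relate the two discrete labels noted in \cite{bra}. On a
smooth curve, the $n$ bundles defining the spaces $H^j_s$ differ by
multiples of the torsion class $\infty_+-\infty_-$. They correspond to
the $n$ factors in the Fay-Accola formula. By \eqref{period}, one period
of the flow permutes them cyclically through $l$ steps, and $l$ is the
exponent in the rational map.

The Ercolani-Sinha equations themselves remain transcendental. For
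$l=0$ we have written them out for every $n$. For $l\ne0$ the cycle is
characterized by $l$ and $N$, but we have not listed its coordinates in
a fixed homology basis. Our argument relies on the $2\times2$ transfer
matrices, and it makes no claim about curves without the symmetry
$\texttt{C}_n$.

\appendix

\section{Proof of Lemma \ref{analysis}}

Let $\Sigma$ be the part of the normalization of $\CC$ lying over
$\{|x|\le R,\ \Im x\ge\epsilon\}$. We always let $\epsilon\to0$ first and
then $R\to\infty$. On the real axis our integrands are at worst
logarithms times inverse square roots, so the first limit may be taken
under the integral. The boundary then consists of both sheets over
$[-R,R]$ and two semicircles, each running from $R$ to $-R$.

\subsection*{Part (i)}
Choose a base point $o_c$ on each boundary circle $c$ of $\Sigma$, and
continue $\log g$ along $c$ from $o_c$. The reciprocity law for the tame
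symbol on a bordered surface \cite{del} states that, modulo $4\pi^2\Z$,
$$\sum_c\Big(\int_c\log g\,d\log\nu-\log\nu(o_c)\int_cd\log g\Big)
=-2\pi i\sum_{\mathsf p\in\Sigma}\ord_{\mathsf p}(g)\log\nu(\mathsf p).$$
Let the base points tend to points over $x=R$, and take real parts. As
$\nu$ is real there, the base point terms lie in $2\pi^2\Z$.

Over $[-R,R]\setminus\BB$ the two sheets give the first integral in
\eqref{bracket}. Over a component of $\BB$ they give
$-\int(\arg g-\arg g^*)\,dk$. This equals $-2\int\alpha_g\,dk$ modulo
$\pi^2\Z$, because the integral of $dk$ over the component lies in
$\pi\Z$. On the semicircle near $\infty_\pm$,
$$\log g=-s_\pm x+d_\pm\log x+e_\pm+O(x^{-1}),\qquad
d\log\nu=\pm\Big(\frac nx+\frac{e}{x^2}+O(x^{-3})\Big)dx .$$
Here $s_+=s$, $s_-=0$, $d_\pm\in\Z$, $\Im e_\pm\in\pi\Z$ and $e\in\R$. So the
semicircles contribute $2nsR+o(1)$ modulo $\frac{\pi^2}2\Z$. Dividing by
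$2\pi$ gives (i).

\subsection*{Part (ii) and the continuity of $\langle u\rangle$}
Fix a large compact interval $J=[-R_0,R_0]$. As $P$ ranges over a compact
set, $|d\log\nu/dx|=|P'|\,|P^2-4\delta|^{-1/2}$ is bounded in $L^{3/2}(J)$.
This follows on using $P(x)$ as the variable of integration. As $B$
ranges over a compact set of nonzero polynomials of bounded degree,
$\log|B|$ is bounded in $L^4(J)$. By H\"older's inequality, products of
such functions are uniformly integrable.

In Lemma \ref{indep} we have $u/u^*=(\nu^*-A)/(\nu-A)$ and
$(\nu-A)(\nu^*-A)=-\delta BC$. So on $J$,
$$\big|\log|u/u^*|\big|\le\text{const}+\big|\log|BC|\big| .$$
Also $|\alpha_u|<\pi/2$. The integrands converge almost everywhere along
a convergent sequence of $b$. By Vitali's theorem, the part of
$\langle u\rangle$ over $J$ is continuous in $b$. Outside $J$ the expansion
at infinity is locally uniform in $b$, because $B$ and $C$ have exact
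degree $n-1$. Hence $\langle u\rangle$ is continuous.

By \eqref{norm}, the same argument shows that the part of
$\langle\psi_j^+\rangle$ over $J$ is continuous in $s$. Here the argument
of $X+zY$ can be chosen continuous in $s$, and it varies by less than
$\pi$ as $z$ ranges over $\HH$. Outside $J$ more care is needed, since
$\deg B$ may drop at a pole. On the sheet of $\infty_+$, \eqref{norm}
gives
$$\log|\psi_j^+/(\psi_j^+)^*|=-sx+2j\log|x|+O(x^{-1})-\log|B|,$$
locally uniformly in $s$. Moreover
$d\log|\nu|-nx\,dx/(x^2+1)=O(x^{-2})\,dx$. Finally,
$$\lim_{R\to\infty}\int_{-R}^R\log|B|\,\frac{x\,dx}{x^2+1}=\pi\,\chi(x^2+1,B).$$
This last formula is checked for one root $\lambda$ at a time. Both sides
vanish when $\Re\lambda=0$, and both have derivative
$-\pi(1+|\Im\lambda|)/\big((\Re\lambda)^2+(1+|\Im\lambda|)^2\big)$ with respect
to $\Re\lambda$.

It follows that $\frac1{2\pi}\langle\psi_j^+\rangle+\frac n2\chi(x^2+1,B)$ is
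continuous in $s$. The difference $\chi(A,B)-\frac n2\chi(x^2+1,B)$ is also
continuous, since the contribution of a root of $B$ tends to zero as
that root tends to infinity. This proves (ii).

\subsection*{Part (iii)}
Let $\ell$ be the principal branch of $\log(\nu/\beta)$. It is holomorphic
on $\Sigma\setminus\Gamma$, and Cauchy's theorem gives
\begin{equation}\label{cauchy}
\int_{\partial\Sigma}\ell\,\varpi=2\pi i\int_{\Gamma\cap\Sigma}\varpi,
\qquad \varpi=d\log\mu+\frac ln\,d\log\nu .
\end{equation}
We compute the real part of the left side. Put
$$U=\log|\mu/\mu^*|+\frac{2l}n\log|\nu/\beta|,\qquad
V=\alpha_\mu+\frac ln\,k .$$
The two sheets over $[-R,R]$ contribute
$$\int_{[-R,R]\setminus\BB}\log|\nu/\beta|\,dU-2\int_\BB k\,dV .$$
The argument of $X+zY$ on $\R\times\HH$ extends continuously to the points
with $z$ real and $X+zY\neq0$. Since $\mu$ has no zeros, $V$ therefore
extends to a continuous function on $\R$ that is locally constant off
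$\overline\BB$.

We now integrate by parts. The function $\log|\nu/\beta|$ vanishes on
$\partial\BB$, and $k$ vanishes for large $|x|$. On the sheet of
$\infty_+$ we have $U=-2x+\text{const}+O(x^{-1})$. The terms containing $l$
are exact and contribute $o(1)$. Writing
$\Lambda=\big[x\log|\nu/\beta|\big]_{-R}^R$, evaluated on that sheet, we
find that the real axis contributes
$$-2\Lambda-\langle\mu\rangle+4nR+o(1).$$

The semicircle near $\infty_-$ contributes $o(1)$. On the semicircle near
$\infty_+$ we have $\varpi=(-2+O(x^{-2}))\,dx$, and $\ell$ jumps by $-2\pi i$
at each $x_a$. Integration by parts gives
$$\Re\int\ell\,dx=-\Lambda+2nR-2\pi\sum_a\Im x_a+o(1).$$
Adding the contributions, the real part of \eqref{cauchy} reads
$$-\langle\mu\rangle+4\pi\sum_a\Im x_a+o(1)=-2\pi\Im\int_{\Gamma_R}\varpi .$$
By \eqref{defN}, this is $\langle\mu\rangle=2\pi^2N$. \qed

\end{document}
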